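\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hdet}{hdet}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfl}{\mathfrak{l}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Socle classes and Nakayama automorphisms]
{Socle classes and the homological determinant\\ of the Nakayama automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


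\begin{abstract}
We give a short proof that $\hdet(\mu_A)=1$ for every noetherian connected
graded Artin-Schelter Gorenstein algebra $A$. Reyes, Rogalski, and Zhang
proved this when $A$ has a nonzero perfect complex with finite-dimensional
cohomology, and conjectured it in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Fix a field $k$. A noetherian connected graded Artin-Schelter (AS)
Gorenstein $k$-algebra $A$ has a distinguished graded automorphism $\mu_A$,
its Nakayama automorphism. Its group of graded automorphisms also has a
distinguished character, the homological determinant $\hdet$. The purpose of
this paper is to prove the identity $\hdet(\mu_A)=1$ directly from the
definitions of these two invariants.

The model is the classical case of injective dimension zero. Here $A$ is
Frobenius, and its top degree is spanned by an element $s$. If
$\varepsilon\colon A\to k$ is the augmentation, then
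\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
su=\varepsilon(u)s=us \qquad\text{for all } u\in A.
\end{equation}
The definition of $\mu_A$ gives $us=\mu_A(s)u$. Hence $\mu_A(s)=s$, which
says that $\hdet(\mu_A)=1$.

When the injective dimension $d$ is positive, the socle of $A$ is zero.
Its place is taken by a morphism $s\colon K\to A$ in the derived category of
bimodules, where $K$ is one-dimensional and lies in cohomological degree $d$.
We call $s$ the \emph{socle class}. Let $G=R\Gamma(A)$ be the local cohomology
complex, with its natural morphism $\iota\colon G\to A$. One can multiply $G$
by $s$ on either side, and \eqref{E1.0.1} survives in the following form.

\begin{proposition}[Proposition~\ref{pro3.2}]
\label{pro1.1}
The morphisms $\RHom_A(s,G)$ and $\RHom_{A^{op}}(s,G)$ from $G$ to $k$ are
nonzero, and both equal $\varepsilon\circ\iota$.
\end{proposition}

The equalities come from one commutative square. On the other hand, the
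definition of $\mu_A$ shows that the same two morphisms differ by the factor
$\hdet(\mu_A)$. This gives the main result.

\begin{theorem}[Theorem~\ref{thm3.3}]
\label{thm1.2}
Every noetherian connected graded AS Gorenstein algebra $A$ satisfies
$\hdet(\mu_A)=1$.
\end{theorem}

The identity was discovered by Reyes, Rogalski, and Zhang, who proved it for
noetherian Koszul AS regular algebras and conjectured Theorem~\ref{thm1.2}
\cite[Theorem~6.3 and Conjecture~6.4]{RRZ1}. The closest earlier result is
their theorem \cite[Theorems~1.3 and~5.3]{RRZ2}. It gives the same conclusion
when $k$ is algebraically closed and $\D_\epsilon(A)\neq 0$, where
$\D_\epsilon(A)$ is the category of perfect complexes with finite-dimensional
cohomology. This includes all noetherian AS regular algebras. Their proof
constructs a Serre functor on $\D_\epsilon(A)$, determines by a long sign
computation how it commutes with translation, and deduces a formula for the
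Nakayama automorphisms of certain Ext-algebras. Polynomial extensions and
graded twists then reduce the problem to a case in which the Frobenius argument
applies to such an Ext-algebra. We apply the Frobenius argument to $A$ itself.
All of these steps become unnecessary, and so does the hypothesis
$\D_\epsilon(A)\neq 0$. We know of no earlier proof without that hypothesis.

There are other approaches for regular algebras. Mori and Smith used twisted
superpotentials to prove the identity for $m$-Koszul AS regular algebras,
noetherian or not \cite[Theorem~4.11]{MS}, and a family of normal extensions is
treated in \cite{CKS}. Goodman and Kr\"ahmer \cite{GK} proved the closely
related statement that the Nakayama automorphism of a skew Calabi-Yau algebra
fixes its fundamental class in twisted Hochschild homology; their argument
requires homological smoothness. Our technique of comparing the two sides
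inside one injective resolution of bimodules is borrowed from the work of
Yekutieli \cite{Ye} and Van den Bergh \cite{VdB} on local duality, and
Proposition~\ref{pro1.1} can be viewed as an instance of the naturality of
that duality. We prove the little that we need. Apart from the existence of
$\mu_A$, which the statement of the theorem presupposes, the proof uses only
general facts about derived categories.

\section{AS Gorenstein algebras and socle classes}
\label{sec2}

\subsection{Bimodules}
\label{sec2.1}
Let $A$ be a connected graded algebra, with $\fm=A_{\geq 1}$, augmentation
$\varepsilon\colon A\to k=A/\fm$, and enveloping algebra
$A^e=A\otimes_k A^{op}$. All modules are graded, $M(n)_i=M_{n+i}$, and $\Hom$
and $\Ext$ denote direct sums over all internal degrees. We write
$M^*=\Hom_k(M,k)$. For bimodules $M,N$ and a graded vector space $V$, we use
the bimodule structures
\begin{align*}
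(afb)(x)&=f(xa)\,b &&\text{on } \Hom_A(M,N),\\
(agb)(x)&=a\,g(bx) &&\text{on } \Hom_{A^{op}}(M,N),\\
(a\phi b)(x)&=\phi(bxa) &&\text{on } \Hom_k(M,V).
\end{align*}
If $\sigma,\tau$ are graded automorphisms of $A$, then ${}^\sigma M^\tau$ is
$M$ with the action $a*x*b=\sigma(a)x\tau(b)$. This twisting is an exact
autoequivalence that leaves underlying maps unchanged, and we write
${}^\sigma f^\tau$ for its value on a morphism $f$. Note that
$\sigma\colon A\to{}^\sigma A^\sigma$ is an isomorphism of bimodules.

Let $\D$ be the derived category of graded bimodules, with morphisms of degree
zero. If two objects of $\D$ both have cohomology only in degree $n$, then
a morphism between them is determined by its effect on $H^n$.

\subsection{The Nakayama automorphism and the homological determinant}
\label{sec2.2}

\begin{definition}[{\cite[Definition~1.1]{RRZ1}}]
\label{def2.1}
The algebra $A$ is \emph{AS Gorenstein} if it has finite injective dimension
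$d$ on both sides and, for some integer $\bfl$,
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\Ext^i_A(k,A)\cong\Ext^i_{A^{op}}(k,A)\cong
\begin{cases} k(\bfl) & \text{if } i=d,\\ 0&\text{if } i\neq d.\end{cases}
\end{equation}
\end{definition}

For a left module $M$, put
$\Gamma(M)=\{x\in M\mid A_{\geq n}x=0 \text{ for some } n\}$. Consider the
local cohomology bimodule
\[
L=R^d\Gamma(A)=\varinjlim_n \Ext^d_A(A/A_{\geq n},A).
\]
The \emph{Nakayama automorphism} of a noetherian AS Gorenstein algebra is the
graded automorphism $\mu=\mu_A$ for which there is an isomorphism of bimodules
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
L^*\cong{}^\mu A^1(-\bfl);
\end{equation}
see \cite[Definition~3.1(3)]{RRZ2} and \cite[Section~3]{RRZ1}. Thus every
noetherian AS Gorenstein algebra satisfies the following hypothesis, which is
in force for the rest of the paper.

\begin{hypothesis}
\label{hyp2.2}
The algebra $A$ is connected graded, each $A_n$ is finite-dimensional, and
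\eqref{E2.1.1} and \eqref{E2.1.2} hold.
\end{hypothesis}

By \eqref{E2.1.2}, $L$ vanishes in degrees greater than $-\bfl$, and
\[
S:=L_{-\bfl}
\]
is one-dimensional. In particular, $S$ is a sub-bimodule of $L$ killed by
$\fm$ on both sides.

Fix an injective resolution $A\to I$ in the category of graded bimodules.
As $A^e$ is free over $A$ and over $A^{op}$, this is also an injective
resolution on each side. So $L=H^d(\Gamma(I))$. For a graded automorphism
$\sigma$, the map $\sigma\colon A\to{}^\sigma A^\sigma$ lifts to a chain map of
bimodules $\widetilde\sigma\colon I\to{}^\sigma I^\sigma$, unique up to
homotopy. Viewed as a linear map of $I$, the lift preserves $\Gamma(I)$, and so
it acts on $L$. The \emph{homological determinant} of J{\o}rgensen and Zhang
\cite[Section~2]{JZ} is defined by the rule
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\widetilde\sigma \text{ acts on } S \text{ as multiplication by }
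\hdet(\sigma)^{-1}.
\end{equation}
Equivalently, $\hdet(\sigma)$ gives the contragredient action on
$(L^*)_{\bfl}$, as in \cite[Section~4.1]{RRZ2}.

\subsection{The socle class}
\label{sec2.3}
The subcomplexes
\[
I'=\{x\in I\mid \fm x=0\},\qquad I''=\{x\in I\mid x\fm=0\},\qquad J=I'\cap I''
\]
compute $\Ext_A(k,A)$, $\Ext_{A^{op}}(k,A)$, and $\Ext_{A^e}(k,A)$,
respectively.

\begin{lemma}
\label{lem2.3}
Keep the notation above.
\begin{enumerate}
\item The complex $\Gamma(I)$ has cohomology only in degree $d$, and the
inclusion $I'\subseteq\Gamma(I)$ identifies $H^d(I')$ with $S$.
\item The maps $H^d(J)\to H^d(I')$ and $H^d(J)\to H^d(I'')$ induced by
inclusion are bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E2.1.1} and induction on dimension, $\Ext^i_A(M,A)=0$ whenever
$i\neq d$ and $M$ is finite-dimensional. Hence $R^i\Gamma(A)=0$ for $i\neq d$,
and the maps $\Ext^d_A(k,A)\to\Ext^d_A(A/A_{\geq n},A)$ are injective. So
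$H^d(I')\cong k(\bfl)$ embeds in $L$, and its image is $L_{-\bfl}$.

(2) Give any right module $N$ the left action through $\varepsilon$. Then
$\Hom_{A^{op}}(N,(I')^n)=\Hom_{A^e}(N,I^n)$, so the terms of $I'$ are injective
right modules. Moreover, $I'$ is bounded below and exact in degrees less than
$d$. As a complex of right modules it is therefore the direct sum of a
contractible complex and a complex starting in degree $d$. Since
$J=\Hom_{A^{op}}(k,I')$, left exactness gives
\[
H^d(J)=\Hom_{A^{op}}(k,H^d(I'))=H^d(I').
\]
Exchanging left and right proves the statement for $I''$.
\end{proof}

\begin{definition}
\label{def2.4}
Put $G=L[-d]$ and $K=S[-d]$, and let $j\colon K\to G$ be the inclusion. By
Lemma~\ref{lem2.3}(1), there is an isomorphism $G\cong\Gamma(I)$ in $\D$
inducing the identity on $H^d$. Let $\iota\colon G\to A$ be the composite
$G\cong\Gamma(I)\subseteq I\cong A$. The \emph{socle class} of $A$ is the
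morphism
\[
s=\iota\circ j\colon K\longrightarrow A \qquad\text{in } \D.
\]
\end{definition}

\begin{lemma}
\label{lem2.5}
The socle class has the following properties.
\begin{enumerate}
\item It is nonzero in the derived category of left modules, and also in that
of right modules.
\item For every graded automorphism $\sigma$, we have
${}^\sigma s^\sigma=\hdet(\sigma)\,(\sigma\circ s)$ as morphisms from
${}^\sigma K^\sigma=K$ to ${}^\sigma A^\sigma$ in $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem2.3}, we may identify $H^d(J)$ with $S$. Choose a homogeneous
cocycle $z\in J^d$ whose class $[z]$ spans $S$. Then $[z]\mapsto z$ is a chain
map of bimodules $K\to\Gamma(I)$. It agrees with $j$ on $H^d$, so it represents
$j$. Regarded as a map to $I$, it therefore represents $s$.

(1) The two restrictions of $s$ are given by the classes of $z$ in $H^d(I')$
and $H^d(I'')$. These are nonzero by Lemma~\ref{lem2.3}(2).

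(2) The morphisms ${}^\sigma s^\sigma$ and $\sigma\circ s$ are represented by
the maps $K\to{}^\sigma I^\sigma$ sending $[z]$ to $z$ and to
$\widetilde\sigma(z)$, respectively. As $\widetilde\sigma$ preserves $J$,
\eqref{E2.2.1} shows that $z-\hdet(\sigma)\widetilde\sigma(z)$ is the
coboundary of some $y\in J^{d-1}$ of internal degree $-\bfl$. The bimodule map
$[z]\mapsto y$ is the required homotopy.
\end{proof}

\section{The homological identity}
\label{sec3}

In this section we dualize the socle class on the left and on the right, and
compare the results in two ways.

\subsection{Left and right duals}
\label{sec3.1}
Let $p\colon L\to S$ be the linear projection onto the top degree. Once a basis
of $S$ is chosen, $p$ is an element of $L^*$, which corresponds under
\eqref{E2.1.2} to a nonzero scalar. Thus $p$ freely generates $L^*$ on each
side, and $ap=p\mu(a)$ for $a\in A$. In other words,
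\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
p(ua)=p(\mu(a)u)\qquad\text{for all } a\in A,\ u\in L,
\end{equation}
and $p(au)$ and $p(ua)$ are both perfect pairings of $A_n$ with $L_{-\bfl-n}$,
for every $n$.

\begin{lemma}
\label{lem3.1}
The bimodule $L$ is injective as a graded module on each side, and the
following hold.
\begin{enumerate}
\item For a bimodule $M$, composition with $p$ gives natural isomorphisms of
bimodules
\[
\Hom_A(M,L)\xrightarrow{\ \sim\ }\Hom_k({}^\mu M^1,S)
\xleftarrow{\ \sim\ }\Hom_{A^{op}}({}^\mu M^\mu,L).
\]
\item Let $\beta_M$ be the resulting isomorphism from the first term to the
third. Then $\beta_S$ fixes the inclusion $S\to L$, and $\beta_A(f)(1)=f(1)$
for all $f\in\Hom_A(A,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a left module and $\phi\in\Hom_k(M,S)$. Since the pairing is
perfect, the rule $p(af(x))=\phi(ax)$ for all $a\in A$ defines the unique
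$f\in\Hom_A(M,L)$ with $pf=\phi$. So $\Hom_A(-,L)\cong\Hom_k(-,S)$, and this
functor is exact. The same argument applies to right modules. Hence $L$ is
injective on each side, and the maps in (1) are bijective.

(1) It remains to check that they are bimodule maps. For $f$ in the first term
and $g$ in the third, \eqref{E3.0.1} gives
\begin{align*}
p\big((afb)(x)\big)&=p\big(f(xa)\,b\big)=p\big(\mu(b)f(xa)\big)
 =pf\big(\mu(b)xa\big),\\
p\big((agb)(x)\big)&=p\big(a\,g(\mu(b)x)\big)
 =p\big(g(\mu(b)x)\,\mu^{-1}(a)\big)=pg\big(\mu(b)xa\big),
\end{align*}
as required.

(2) The map $\beta_M$ is characterized by $p\circ\beta_M(f)=p\circ f$. This
gives the first claim, because the inclusion of $S={}^\mu S^\mu$ is linear on
both sides. For the second, let $g=\beta_A(f)$. For every $a\in A$,
\[
p\big(g(1)a\big)=pg(\mu(a))=pf(\mu(a))=p\big(\mu(a)f(1)\big)=p\big(f(1)a\big),
\]
and so $g(1)=f(1)$.
\end{proof}

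Since $L$ is injective on each side, the functors
\[
D=\Hom_A(-,G)\qquad\text{and}\qquad D^{op}=\Hom_{A^{op}}(-,G)
\]
preserve quasi-isomorphisms, and they compute $\RHom_A(-,G)$ and
$\RHom_{A^{op}}(-,G)$. Applied termwise, the isomorphisms of
Lemma~\ref{lem3.1}(1) descend to isomorphisms of functors on $\D$,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\beta_X\colon\ D(X)\ \cong\ \Hom_k({}^\mu X^1,K)\ \cong\ D^{op}({}^\mu X^\mu).
\end{equation}
We identify both $D(A)$ and $D^{op}(A)$ with $G$ by evaluation at $1$. Both
$D(K)$ and $D^{op}(K)$ are one-dimensional, spanned by $j$, and we identify
them with $k$ by $j\mapsto 1$. In this way $D(s)$ and $D^{op}(s)$ become
morphisms $G\to k$ in $\D$.

\begin{proposition}
\label{pro3.2}
We have $D(s)=\varepsilon\circ\iota=D^{op}(s)$, and this morphism is nonzero.
\end{proposition}

\begin{proof}
Because $\RHom_A$ is a bifunctor, the following square commutes in $\D$:
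\[
\begin{CD}
G=\RHom_A(A,G) @>{\iota}>> \RHom_A(A,A)=A\\
@V{D(s)}VV @VV{-\circ s}V\\
k=\RHom_A(K,G) @>{\iota\circ -}>> \RHom_A(K,A).
\end{CD}
\]
By \eqref{E2.1.1}, the cohomology of $\RHom_A(K,A)$ is one-dimensional and lies
in degree $0$. It is spanned by $s$, by Lemma~\ref{lem2.5}(1). Identify
$\RHom_A(K,A)$ with $k$ by $s\mapsto 1$. The bottom and right arrows are then
morphisms between bimodules in degree $0$, so they can be computed on $H^0$.
The bottom arrow sends $j$ to $\iota\circ j=s$, so it is the identity of $k$.
The right arrow sends $1$ to $s$, so it is $\varepsilon$. Hence
$D(s)=\varepsilon\circ\iota$.

Both \eqref{E2.1.1} and Lemma~\ref{lem2.5}(1) hold on the right as well. The
same square with $\RHom_{A^{op}}$ in place of $\RHom_A$, and with the same
morphisms $j$, $\iota$, and $s$, therefore gives
$D^{op}(s)=\varepsilon\circ\iota$.

Finally, suppose that $D(s)=0$. By \eqref{E3.1.1}, the graded $k$-linear dual
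of ${}^\mu s^1$ is zero in $\D$, and hence so is its double dual. The graded
pieces of $K$ and $A$ are finite-dimensional, so this double dual is isomorphic
to ${}^\mu s^1$. Thus $s=0$, contrary to Lemma~\ref{lem2.5}(1).
\end{proof}

\subsection{The main theorem}
\label{sec3.2}

\begin{theorem}
\label{thm3.3}
Let $A$ be a noetherian connected graded AS Gorenstein algebra, or more
generally any algebra satisfying Hypothesis~\ref{hyp2.2}. Then
$\hdet(\mu_A)=1$.
\end{theorem}

\begin{proof}
The naturality of $\beta$, followed by Lemma~\ref{lem2.5}(2) with
$\sigma=\mu$, gives
\[
\beta_K\circ D(s)=D^{op}({}^\mu s^\mu)\circ\beta_A
=\hdet(\mu)\; D^{op}(s)\circ D^{op}(\mu)\circ\beta_A.
\]
By Lemma~\ref{lem3.1}(2), and because $\mu(1)=1$, the map $\beta_K$ is the
identity of $k$ and $D^{op}(\mu)\circ\beta_A$ is the identity of $G$. Therefore
\[
D(s)=\hdet(\mu)\,D^{op}(s).
\]
Since $D(s)=D^{op}(s)\neq 0$ by Proposition~\ref{pro3.2}, we conclude that
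$\hdet(\mu)=1$.
\end{proof}

Theorem~\ref{thm3.3} contains \cite[Theorem~5.3 and Corollary~5.4]{RRZ2} and
proves \cite[Conjecture~5.5]{RRZ2}. It also removes the hypothesis
$\D_\epsilon(A)\neq 0$ from \cite[Theorem~4.1(2)]{RRZ2}, as follows.

\begin{corollary}
\label{cor3.4}
Let $A$ be as in Theorem~\ref{thm3.3}. If there is a scalar $c\in k^\times$
such that $\mu_A$ acts on each $A_n$ by $c^n$, then $c^{\bfl}=1$.
\end{corollary}

\begin{proof}
Multiplication by $c^n$ in internal degree $n$ is a lift of $\mu_A$ to $I$. It
acts on $S$ by $c^{-\bfl}$, so $c^{\bfl}=\hdet(\mu_A)=1$.
\end{proof}

\begin{remark}
\label{rem3.5}
The results of \cite{RRZ2} on skew Calabi-Yau categories and their
Ext-algebras have other applications; they are bypassed here, not reproved.
Our argument also does not decide whether $\D_\epsilon(A)$ is always nonzero
\cite[Question~5.6]{RRZ2}. It shows that the identity $\hdet(\mu_A)=1$ holds
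whatever the answer may be.
\end{remark}

\end{document}
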